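\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{rem}{Remark}
\def\FF{\mathbb F}
\def\EE{\mathbb E}
\def\cS{{\cal S}}
\def\cX{{\cal X}}

\begin{document}
\title{Universal secret key distillation\\ with two-way communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice and Bob want to distill a secret key from many copies of an unknown tripartite quantum state. We determine when they can match the rate available for a known state. When the eavesdropper holds the purification, a single protocol attains the two-way distillable key of every state. The one-way distillable key is attained as well if Bob may return an arbitrarily slowly growing number of bits, whereas no fixed number of bits suffices in all dimensions. When the eavesdropper's system is unknown, universality fails, and we identify the worst possible loss. For $m$ states with a common marginal on Alice and Bob and with key capacities $C_1,\ldots,C_m$, the rate $(\sum_i 1/C_i)^{-1}$ is always attainable. We construct classical sources for which no protocol beats this rate by more than an additive constant, even with unlimited interaction. Hence no fixed fraction of the distillable key is universally attainable. These results settle the questions on state-agnostic key distillation raised by Watanabe, Matsuura, and Takagi.
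\end{abstract}

\section{Introduction}
In secret key distillation, Alice and Bob turn correlated systems into a common key by public discussion, while Eve holds a third system and hears the discussion. The problem was formulated for classical sources by Maurer \cite{Maurer} and by Ahlswede and Csisz\'ar \cite{AC}, and for quantum states in \cite{DW,CEH}. An optimal protocol starts with measurements and preliminary discussion that are chosen according to the state. In practice the state is not known exactly. So it is natural to ask for a universal protocol, that is, one whose description does not depend on the state.

For channel coding, universal codes were constructed in the classical case by Csisz\'ar and K\"orner \cite{CK} and in the classical-quantum case by Hayashi \cite{Ha1}. For secrecy, the problem has mostly been studied in compound models. The paper \cite{LKPS} treated compound wiretap channels. The papers \cite{TBS,BJ} treated compound classical and classical-quantum sources with communication in one direction. Recently, Lami, Regula, and Takagi \cite{LRT} studied universal distillation in general resource theories, and Watanabe, Matsuura, and Takagi \cite{WMT} gave universal versions of several communication protocols, including one-way key distillation after Alice's measurement has been fixed. The paper \cite{WMT} left two problems open.
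(1) Can the one-way distillable key of a fully quantum state be attained when Alice cannot adapt her measurement to the state?
(2) Can the two-way distillable key be attained when the preprocessing cannot be adapted to the state?

In this paper, we answer both questions. The answers depend on which part of the state is unknown. Ignorance of the marginal state of Alice and Bob costs nothing, provided that Bob can return a very short message. Without such a message the rate can drop to zero. These two facts follow from fairly standard arguments. Our main result concerns ignorance of Eve's system, which no estimation can remove. Against $m$ possible eavesdroppers, Alice and Bob can divide their copies into $m$ groups, distill one key for each eavesdropper, and add the keys. We show that this naive method is optimal in the worst case among all interactive protocols. We know of no earlier converse of this kind for unlimited interaction, even for classical sources.

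To construct the universal protocol, we combine state estimation with a reconciliation step whose decoder compares a Bayesian mixture with a threshold, as in \cite{Ha2}.

The converse needs a different method. The usual upper bounds on the key rate treat one eavesdropper at a time, so they cannot go below the smallest of the individual capacities. We must show that discussion which is harmless against one eavesdropper helps all the others, although it may encode many copies jointly. For this purpose, we work with information densities \cite{Han} and select, separately for each realization, the set of copies on which the transcript is informative. This selection resembles the density-restoring step of lifting theorems in communication complexity \cite{GPW}. The remaining copies contribute almost nothing to the key. We prove this by comparison with independent inputs, following Tyagi and Watanabe \cite{TW}, together with a hypercontractive inequality for the inner product. Hypercontractivity was used earlier for key generation with limited communication \cite{LCV}. Finally, we show that almost every selected copy remains hidden from at most one eavesdropper.

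The paper is organized as follows. Section \ref{s2} fixes the notation, and Section \ref{s3} states the results. Section \ref{s4} constructs the universal protocol. Section \ref{s5} defines the sources for the converse, Section \ref{s6} derives four inequalities for their information densities, and Section \ref{s7} completes the converse. Section \ref{s8} treats bounded backward communication. Two lemmas are proved in the appendices.

\section{Preliminary}\label{s2}
\subsection{Protocols and capacities}
All quantum systems are finite-dimensional, and logarithms have base 2. Alice, Bob, and Eve hold the systems $A$, $B$, and $E$ of $n$ copies of a state $\rho$. A \emph{protocol} $\Pi_n$ consists of local quantum operations and finitely many rounds of public communication, with finite classical alphabets. The speaker and the length of each message are determined by the earlier messages. The transcript $T$ determines a length $\ell$, and Alice and Bob output keys $K_A,K_B\in\{0,1\}^\ell$. The protocol is \emph{one-way} when only Alice speaks.

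The error $\epsilon(\Pi_n,\rho)$ is the trace distance between the final state of $(K_A,K_B,T,E^n)$ and the state obtained by replacing both keys with one fresh uniform string of length $\ell$. A sequence $\{\Pi_n\}$ \emph{attains the rate $R$ at $\rho$} when
\begin{align}
\epsilon(\Pi_n,\rho)\to0,\qquad \Pr(\ell\ge nR')\to1\quad\hbox{for every }R'<R .
\end{align}
In this case, for $0<R'<R$, we can cut the keys to the fixed length $\lfloor nR'\rfloor$, and output zeros if they are too short. The error still tends to zero. We call this operation \emph{truncation}.

The distillable key $C(\rho)$ is the supremum of the rates attained at $\rho$. The one-way distillable key $C^{\to}(\rho)$ is defined in the same way with one-way protocols. In these two definitions, the protocols may depend on $\rho$.

\subsection{Families of states}
We describe prior knowledge by a compact set $\cS$ of states on $ABE$. For a state $\sigma$ on $AB$, put
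\begin{align}
\cS_\sigma:=\{\rho\in\cS\mid\rho_{AB}=\sigma\}.
\end{align}
The joint distribution of $(K_A,K_B,T)$ is the same for all states in $\cS_\sigma$.

A \emph{preprocessing} $\Lambda$ consists of local operations and public communication on some number $n_0$ of copies. It produces a transcript $T$ and finite classical outputs $X$ for Alice and $Y$ for Bob. For nonempty $\cS_\sigma$, we define
\begin{align}
f(\Lambda,\rho)&:=\frac1{n_0}\big(H(X|TE^{n_0})-H(X|TY)\big),\\
C_\cS(\sigma)&:=\sup_\Lambda\min_{\rho\in\cS_\sigma}f(\Lambda,\rho).
\end{align}
The quantity $C^\to_\cS(\sigma)$ is defined by restricting the supremum to one-way preprocessings.

We use privacy amplification in the following form. It is the combination of the leftover hash lemma \cite{Renner} and the quantum asymptotic equipartition property \cite{TCR}.

\begin{proposition}\label{PA}
For every $\eta>0$ and every finite set $\cX$, there are constants $c$ and $N_0$ with the following property. Let $\omega_{XF}$ be any state with $X$ classical on $\cX$, and let $N\ge N_0$. Apply to $X^N$ a two-universal hash function with at most $NH(X|F)-c\sqrt N$ output bits. Then, within trace distance $\eta$, the output is uniform and independent of $F^N$ and the hash function.
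\end{proposition}

Table \ref{T1} lists the numbers that appear in the converse.

\begin{table}[htbp]
\caption{Parameters of the converse}\label{T1}
\centering
\begin{tabular}{|c|l|}
\hline
$n$ & Number of copies\\ \hline
$m$ & Number of possible eavesdroppers\\ \hline
$g_i$, $G=\sum_i g_i$ & Number of inner products in group $i$, and in total\\ \hline
$q=2^k$ & Size of the field\\ \hline
$r=k^2+2$ & Length of the vectors\\ \hline
\end{tabular}
\end{table}

\section{Main results}\label{s3}
\subsection{Optimal universal protocol}
Our first theorem says that, for any prior knowledge, one protocol is optimal for all marginal states simultaneously.

\begin{theorem}\label{Th1}
Let $\cS$ be compact.

(1) There is a sequence $\{\Pi_n\}$, depending only on $\cS$, whose error tends to zero uniformly on $\cS$ and which attains $C_\cS(\rho_{AB})$ at every $\rho\in\cS$.

(2) If the error of a sequence tends to zero uniformly on $\cS_\sigma$ and the sequence attains $R$ at a state in $\cS_\sigma$, then $R\le C_\cS(\sigma)$.

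(3) Let $b_n$ be any sequence of integers tending to infinity. Statement (1) holds with $C^\to_\cS$ in place of $C_\cS$, by protocols in which Bob sends at most $b_n$ bits.
\hfill$\square$
\end{theorem}

Theorem \ref{Th1} is proved in Section \ref{s4}. For $\cS=\{\rho\}$, it gives the known formula $C(\rho)=\sup_\Lambda f(\Lambda,\rho)$. The same proof gives $C^\to(\rho)=C^\to_{\{\rho\}}(\rho_{AB})$.

Now let $\cS$ be the set of all pure states with $\dim E=\dim A\dim B$. The elements of $\cS_\sigma$ differ only by a unitary on $E$, so $f(\Lambda,\cdot)$ is constant on $\cS_\sigma$. Hence we obtain the following positive answer.

\begin{corollary}\label{Co1}
Suppose that Eve holds the purification. One sequence of protocols, depending only on $\dim A$ and $\dim B$, attains $C(\rho)$ at every $\rho$. Another attains $C^\to(\rho)$ at every $\rho$ with at most $b_n$ bits sent by Bob.
\hfill$\square$
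\end{corollary}

\subsection{Unknown eavesdropper}
In general, $C_\cS(\sigma)$ might be smaller than every $C(\rho)$ with $\rho\in\cS_\sigma$. The next theorem determines how large the loss can be.

\begin{theorem}\label{Th2}
(1) Let $\cS$ be compact, and assume that $C(\rho)>0$ for all $\rho$ in the nonempty set $\cS_\sigma$. Then $C_\cS(\sigma)>0$. If $\cS_\sigma=\{\rho_1,\ldots,\rho_m\}$, then
\begin{align}
C_\cS(\sigma)\ge\Big(\sum_{i=1}^m\frac1{C(\rho_i)}\Big)^{-1}.\label{harm}
\end{align}

(2) For any positive integers $g_1,\ldots,g_m$, there is a constant $c$ such that the following holds for all sufficiently large integers $k$. There are classical states $\rho_1,\ldots,\rho_m$ with a common marginal on $AB$ such that
\begin{align}
C^\to(\rho_i)\ge g_ik-1\qquad(i=1,\ldots,m),\label{each}
\end{align}
while every rate $R$ that one sequence of two-way protocols attains at all $m$ states satisfies
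\begin{align}
R\le\Big(\sum_{i=1}^m\frac1{g_ik}\Big)^{-1}+c.\label{upper}
\end{align}
\hfill$\square$
\end{theorem}

Part (1) is proved in Section \ref{s4}, and part (2) in Sections \ref{s5}--\ref{s7}. Taking $g_1=\cdots=g_m=1$, and then $m$ and $k$ large, we obtain a negative answer to both questions of \cite{WMT} for general tripartite states.

\begin{corollary}\label{Co2}
For every $\eta>0$, there are a number $R>0$ and finitely many classical states, each with one-way distillable key larger than $R$, such that no sequence of two-way protocols attains $\eta R$ at all of them.
\hfill$\square$
\end{corollary}

In this example, Alice and Bob know their own marginal exactly. They also know the target rate, and the error is required to vanish only for each state separately.

\subsection{One-way protocols}
The backward message in Corollary \ref{Co1} cannot be omitted, and its length cannot be bounded by a constant independent of the dimensions.

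\begin{theorem}\label{Th3}
Let $b\ge0$ and $d\ge2$ be integers. There are $2^{b+1}$ pure states, each with $C^\to(\rho)\ge\log d$, such that no sequence of protocols in which Bob sends at most $b$ bits attains a positive rate at all of them.
\hfill$\square$
\end{theorem}

Theorem \ref{Th3} is proved in Section \ref{s8}. The case $b=0$ shows that strictly one-way protocols are not universal even when Eve holds the purification.

\section{Universal protocol}\label{s4}
\subsection{Construction}
We start with a protocol that works throughout a region defined by two entropies. Appendix \ref{A1} contains the proof.

\begin{lemma}\label{L1}
Let $\Lambda$ be a preprocessing on $n_0$ copies, and let $0<R<(h_1-h_2)/n_0$. There is a sequence of protocols of fixed length $\lfloor nR\rfloor$ whose error tends to zero uniformly over all states satisfying
\begin{align}
H(X|TE^{n_0})\ge h_1,\qquad H(X|TY)\le h_2.\label{reg}
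\end{align}
If $\Lambda$ is one-way, then so are these protocols.
\hfill$\square$
\end{lemma}

Let $R$ be rational with $0<R<C_\cS(\sigma)$. The entropy $H(X|TY)$ is constant on $\cS_\sigma$. So we can choose $\Lambda,h_1,h_2$ as in Lemma \ref{L1} such that \eqref{reg} holds strictly on $\cS_\sigma$. By continuity and the compactness of $\cS$, there is an open ball $O\ni\sigma$ such that \eqref{reg} holds for all $\rho\in\cS$ with $\rho_{AB}\in O$. Here balls are taken in the Hilbert--Schmidt norm on Hermitian matrices, and we choose a rational center and radius.

Only countably many pairs $(O,R)$ arise in this way. Enumerate them as $(O_l,R_l)$, and fix for each one a sequence given by Lemma \ref{L1}. Put $n':=n-\lceil\sqrt n\rceil$. Choose $L_n\to\infty$ so slowly that the errors of the first $L_n$ sequences at block length $n'$ tend to zero uniformly on their respective regions.

The protocol $\Pi_n$ works as follows. Alice and Bob apply fixed informationally complete local measurements to $\lceil\sqrt n\rceil$ copies, and Alice announces her outcomes. Bob computes the linear inversion estimate $\hat\sigma$. Among the indices $l\le L_n$ for which $O_l$ contains the closed ball of radius $n^{-1/8}$ around $\hat\sigma$, he announces one with the largest $R_l$. They run the $l$-th protocol on the remaining $n'$ copies. If no index qualifies, Bob announces $0$ and the keys are empty.

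\subsection{Proof of Theorem \ref{Th1}}
By Chebyshev's inequality, $\|\hat\sigma-\rho_{AB}\|\le n^{-1/8}$ with probability $1-O(n^{-1/4})$, uniformly in $\rho$. On this event, a selected index satisfies $\rho_{AB}\in O_l$. The remaining copies are independent of the measured ones. Hence the error tends to zero uniformly on $\cS$.

Given $\rho\in\cS$ and a rational $R$ with $0<R<C_\cS(\rho_{AB})$, some $l$ satisfies $R_l=R$ and $\rho_{AB}\in O_l$. This index qualifies with probability tending to one. Thus (1) holds.

For (3), we use only one-way preprocessings and also require $L_n<2^{b_n}$. Bob's only message is the index.

For (2), take $0<R'<R$, truncate the keys to length $\lfloor nR'\rfloor$, and regard the resulting protocol as a preprocessing with $X=K_A$ and $Y=K_B$. Fano's inequality gives $H(X|TY)=o(n)$. The continuity of the conditional entropy \cite{AF} gives $H(X|TE^n)\ge nR'-o(n)$ uniformly on $\cS_\sigma$. Therefore $C_\cS(\sigma)\ge R'$. Since $C_\cS(\sigma)\ge0$ trivially, (2) follows.

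\subsection{Proof of part (1) of Theorem \ref{Th2}}
Suppose that $\cS_\sigma$ is covered by nonempty subsets $\cS^1,\ldots,\cS^m$, and that the $i$-th of $m$ sequences has fixed rate $R_i>0$ and uniformly vanishing error on $\cS^i$. Divide the copies into $m$ groups with sizes proportional to $1/R_i$. Run the $i$-th protocol on the $i$-th group, and add the $m$ keys modulo 2.

All $m$ pairs of keys agree with probability tending to one, because agreement depends only on $\sigma$. For a state in $\cS^i$, the $i$-th key is secret and is independent of the other groups, so the sum is secret. By Theorem \ref{Th1}(2), $C_\cS(\sigma)\ge(\sum_i1/R_i)^{-1}$.

Choosing $\cS^i=\{\rho_i\}$ gives \eqref{harm}. In the general case, Lemma \ref{L1} supplies a positive rate on a neighborhood of each state in $\cS_\sigma$, and finitely many of these neighborhoods cover $\cS_\sigma$.

\section{Inner product sources}\label{s5}
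\subsection{Definition of the states}
Put $q:=2^k$, $r:=k^2+2$, and $G:=\sum_ig_i$, where $k\ge2$. For $1\le i\le m$ and $1\le l\le g_i$, let $a^{i,l}$ and $b^{i,l}$ be independent uniform vectors in $\FF_q^r$, and put $c^{i,l}:=\langle a^{i,l},b^{i,l}\rangle$. Alice holds all pairs $(a^{i,l},c^{i,l})$, and Bob holds all vectors $b^{i,l}$. Together, their data are equivalent to the uniform vector
\begin{align}
W:=(a^{i,l},b^{i,l})_{i,l}\in\FF_q^{2rG}.
\end{align}
Write $a^i:=(a^{i,l})_l$ and $c^i:=(c^{i,l})_l$. Let $V_i\subset\FF_q^{2rG}$ be the subspace defined by $a^i=0$.

In the state $\rho_i$, vectors $v_1,\ldots,v_{g_i}$ are drawn uniformly from $V_i$, independently of one another and of $W$. Eve holds
\begin{align}
Z_i:=\big(v_1,\ldots,v_{g_i},\ W+\mathop{\rm span}(v_1,\ldots,v_{g_i})\big).
\end{align}
So Eve knows $a^i$, and she knows the rest of $W$ up to $g_i$ random directions. The directions are drawn afresh for each copy.

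\subsection{Proof of \eqref{each}}
Let Alice announce $a^i$. Then Bob can compute $c^i$, and the announcement is a function of $Z_i$. Hence $C^\to(\rho_i)\ge H(c^i|Z_i)$.

Adding $\sum_s\lambda_sv_s$ to $W$ changes $c^i$ by $M\lambda$, where $M_{l,s}$ is the inner product of $a^{i,l}$ with the $b^{i,l}$-component of $v_s$. The matrix $M$ is a function of $Z_i$. When it is invertible, $c^i$ is uniform given $Z_i$. Conditionally on all $a^{i,l}$ being nonzero, $M$ is a uniform $g_i\times g_i$ matrix, which is invertible with probability at least $1-2/q$. Thus
\begin{align}
H(c^i|Z_i)\ge g_ik\Big(1-\frac{g_i+2}{q}\Big)\ge g_ik-1
\end{align}
for large $k$.

\subsection{Hypercontractivity}
Consider $s$ independent triples $(a,c,b)$, and write $x$ for all the pairs $(a,c)$ and $y$ for all the vectors $b$. Under the distribution $P$, the vectors $a,b$ are uniform and $c=\langle a,b\rangle$. Under the distribution $Q$, the variables $a,c,b$ are independent and uniform. The next lemma is derived in Appendix \ref{A2} from the familiar Fourier bound for the inner product \cite{CG}.

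\begin{lemma}\label{L2}
Any nonnegative functions $\alpha(x)$ and $\beta(y)$ satisfy
\begin{align}
\EE_P\big[(\alpha\beta)^{1-1/r}\big]\le2^s\big(\EE_Q[\alpha]\,\EE_Q[\beta]\big)^{1-1/r}.
\end{align}
\hfill$\square$
\end{lemma}

\section{Information density inequalities}\label{s6}
Fix a protocol on $n$ copies. The inputs are classical and only classical messages are exchanged. Hence, even if the local operations are quantum, the probability of an outcome factorizes as
\begin{align}
P(t,\kappa_A,\kappa_B|x,y)=\alpha_{t,\kappa_A}(x)\,\beta_{t,\kappa_B}(y)\label{rect}
\end{align}
for all inputs $x$ of Alice and $y$ of Bob, with nonnegative functions $\alpha$ and $\beta$. We place all the variables $Z_i^n$ on one probability space. Their directions are independent of $(W^n,T,K_A,K_B)$.

For $J\subset[n]:=\{1,\ldots,n\}$, let $W_J$ and $Z_{i,J}$ denote the copies indexed by $J$. For $I\subset J$, define
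\begin{align}
S^i_{J,I}:=\big(W_{J\setminus I},(a^i_j)_{j\in I}\big),
\end{align}
where $a_j^i$ is the value of $a^i$ in the $j$-th copy. In particular, $S^i_{J,\emptyset}=W_J$. For a function $S$ of $W^n$, we introduce the random variable
\begin{align}
L(S):=\log P(T|S).
\end{align}
As usual, probabilities with random arguments are evaluated at the realized values. Put $\gamma:=G+3$.

\begin{lemma}\label{L3}
With probability $1-O(2^{-n})$, the following inequalities hold for all $I'\subset I\subset J\subset[n]$, all $i$, and all $i'\ne i$:
\begin{align}
L(S^i_{J,I})&\le L(S^i_{J,I'})+\gamma n,\label{ea}\\
L(S^i_{J,I})+L(S^{i'}_{J,I})&\le L(W_{J\setminus I})+L(W_J)+\gamma n,\label{eb}\\
-\log P(W_J|T,Z_{i,J})&\le\max_{I''\subset J}\big[g_ik|I''|+L(S^i_{J,I''})-L(W_J)\big]+\gamma n.\label{ec}
\end{align}
On the same event, if $K_A=K_B$, then every $J$ satisfies
\begin{align}
-\log P(K_A|T,W_J)\le\frac{L(W^n)-L(W_J)}{r-2}+8\gamma n.\label{ed}
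\end{align}
The constant in $O(2^{-n})$ depends only on $m$.
\hfill$\square$
\end{lemma}

\begin{IEEEproof}
We repeatedly use Markov's inequality: a nonnegative variable exceeds $8^n$ times its mean with probability at most $8^{-n}$. We apply it to $O(4^n)$ variables in total.

\emph{Proof of \eqref{ea}.} The variable $S^i_{J,I}$ is a function of $S^i_{J,I'}$. So the ratio $P(T|S^i_{J,I})/P(T|S^i_{J,I'})$ has mean at most one.

\emph{Proof of \eqref{eb}.} Given $W_{J\setminus I}$, the variables $S^i_{J,I}$ and $S^{i'}_{J,I}$ are independent. Hence
\begin{align}
\EE\,\frac{P(T|S^i_{J,I})P(T|S^{i'}_{J,I})}{P(T|W_{J\setminus I})P(T|W_J)}
\le\EE\sum_t\frac{P(t|S^i_{J,I})P(t|S^{i'}_{J,I})}{P(t|W_{J\setminus I})}
=\EE\sum_tP(t|W_{J\setminus I})=1,
\end{align}
where terms with zero denominator are omitted.

\emph{Proof of \eqref{ec}.} For $\lambda\in(\FF_q^{g_i})^J$, let $W_J+\lambda v$ be obtained by adding $\sum_s\lambda_{j,s}v_{j,s}$ to the $j$-th copy, for each $j\in J$. Given $Z_{i,J}$, the vector $W_J$ is uniform on the set of these points. Bayes' rule gives
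\begin{align}
\frac1{P(W_J|T,Z_{i,J})}\le\sum_\lambda\frac{P(T|W_J+\lambda v)}{P(T|W_J)},\label{bayes}
\end{align}
where $P(T|W_J+\lambda v)$ is the likelihood $w_J\mapsto P(T|w_J)$ evaluated at that point. Fix $(T,W^n)$ and average over the directions. If $I''=\{j\mid\lambda_j\ne0\}$, the copies in $I''$ are shifted by independent uniform elements of $V_i$. So the mean of the numerator is $P(T|S^i_{J,I''})$. For each of the at most $2^n$ sets $I''$, there are at most $2^{g_ik|I''|}$ choices of $\lambda$. Markov's inequality yields \eqref{ec}, since $\gamma\ge4$.

\emph{Proof of \eqref{ed}.} Fix $J$ and the value of $W_J$, and let $P_J$ be the resulting conditional distribution. Let $Q_J$ be the distribution obtained by running the same protocol when the copies outside $J$ are drawn from $Q$. Then $P_J$ is absolutely continuous with respect to $Q_J$. By \eqref{rect}, the two keys are conditionally independent given $T$ under $Q_J$:
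\begin{align}
Q_J(t,\kappa,\kappa)=Q_J(t)\,Q_J^A(\kappa|t)\,Q_J^B(\kappa|t),\label{ind}
\end{align}
where $Q_J^A$ and $Q_J^B$ are the conditional distributions of $K_A$ and $K_B$.

On the event $K_A=K_B=:K$, put $u:=P_J(T,K,K)/P_J(T)$. Consider the four variables
\begin{align}
\frac{Q_J(T)}{P_J(T)},\quad
\frac{Q_J^A(K|T)}{u},\quad
\frac{Q_J^B(K|T)}{u},\quad
\frac{2^{-Gn}P_J(T,K,K)}{P(T,K,K|W^n)^{1/r}\,Q_J(T,K,K)^{1-1/r}},\label{four}
\end{align}
defined to be zero when $K_A\ne K_B$. The first three have mean at most one under $P_J$, by direct summation. The mean of the fourth is
\begin{align}
2^{-Gn}\sum_{t,\kappa}P_J(t,\kappa,\kappa)\,
\frac{\EE_{P_J}\big[(\alpha_{t,\kappa}\beta_{t,\kappa})^{1-1/r}\big]}{Q_J(t,\kappa,\kappa)^{1-1/r}},
\end{align}
which is at most one by Lemma \ref{L2} with $s=G(n-|J|)$. So we may assume that all four variables are at most $8^n$. Using \eqref{ind} and $P(T,K,K|W^n)\le P(T|W^n)$, we obtain
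\begin{align}
P_J(T)\,u\le2^{4\gamma n}\,P(T|W^n)^{1/r}\big(P_J(T)\,u^2\big)^{1-1/r}.
\end{align}
That is,
\begin{align}
-\Big(1-\frac2r\Big)\log u\le\frac{L(W^n)-L(W_J)}{r}+4\gamma n.
\end{align}
Since $r\ge4$ and $u\le P(K_A|T,W_J)$, this implies \eqref{ed}.
\end{IEEEproof}

\section{Converse for unknown eavesdropper}\label{s7}
We now prove \eqref{upper}. Suppose that a sequence attains $R>0$ at all the states $\rho_i$, and take $0<R'<R$. After truncation, the key length is $\ell=\lfloor nR'\rfloor$, and the error is at most $\epsilon_n\to0$ at every $\rho_i$. In the next two subsections, we fix a realization for which $K_A=K_B$ and the inequalities of Lemma \ref{L3} hold. Such realizations have total probability $1-o(1)$.

\subsection{Copies on which the transcript is informative}
Let $D\subset[n]$ maximize $L(W_J)-k^2|J|$ over all $J$. Comparison with $J=[n]$ and with $J=D\setminus I$ gives
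\begin{align}
L(W^n)-L(W_D)&\le k^2n,\label{out}\\
L(W_D)-L(W_{D\setminus I})&\ge k^2|I|\qquad(I\subset D).\label{in}
\end{align}
Since $r-2=k^2$, the relations \eqref{ed} and \eqref{out} imply
\begin{align}
-\log P(K_A|T,W_D)\le(1+8\gamma)n.\label{keyD}
\end{align}
So the key is nearly determined by the transcript and the copies in $D$. It remains to show that some eavesdropper knows most of these copies.

\subsection{Copies hidden from each eavesdropper}
For $I\subset D$, put $\psi_i(I):=L(W_D)-L(S^i_{D,I})$. Let $I_i\subset D$ maximize $g_ik|I|-\psi_i(I)$. The empty set gives the value zero, and \eqref{ea} applies with $I'=\emptyset$. Hence
\begin{align}
-\gamma n\le\psi_i(I_i)\le Gkn.\label{psi}
\end{align}
Therefore \eqref{ec} yields
\begin{align}
-\log P(W_D|T,Z_{i,D})\le g_ik|I_i|+2\gamma n.\label{eveD}
\end{align}

The sets $I_i$ are almost disjoint. Indeed, let $I:=I_i\cap I_{i'}$ with $i\ne i'$. Then
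\begin{align}
k^2|I|&\stackrel{(a)}{\le}L(W_D)-L(W_{D\setminus I})
\stackrel{(b)}{\le}\psi_i(I)+\psi_{i'}(I)+\gamma n\nonumber\\
&\stackrel{(c)}{\le}\psi_i(I_i)+\psi_{i'}(I_{i'})+3\gamma n
\stackrel{(d)}{\le}(2G+3\gamma)kn,
\end{align}
where $(a)$, $(b)$, $(c)$, and $(d)$ are due to \eqref{in}, \eqref{eb}, \eqref{ea}, and \eqref{psi}, respectively. It follows that
\begin{align}
\sum_i|I_i|\le n+\sum_{i<i'}|I_i\cap I_{i'}|\le n+\frac{m^2(2G+3\gamma)}{k}\,n.
\end{align}
Put $\bar g:=(\sum_i1/g_i)^{-1}$, so that $\bar g\le G$. At least one index $i$ satisfies $g_i|I_i|\le\bar g\sum_{i'}|I_{i'}|$. For this index, \eqref{keyD} and \eqref{eveD} give
\begin{align}
P(W_D|T,Z_{i,D})\,P(K_A|T,W_D)\ge2^{-n(\bar gk+c_0)},\label{prod}
\end{align}
where $c_0:=Gm^2(2G+3\gamma)+10\gamma+1$ does not depend on $k$ or $n$.

\subsection{Eve's list}
The set $D$ depends on the realization, and Eve does not know it. She therefore tries all sets. Let ${\cal L}_i$ consist of the key values $\kappa$ for which some $J$ and $w_J$ satisfy
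\begin{align}
P(w_J|T,Z_{i,J})\,P(K_A=\kappa|T,w_J)\ge2^{-n(\bar gk+c_0)}.
\end{align}
This list is a function of $(T,Z_i^n)$. For each $J$, the left side sums to at most one over $(w_J,\kappa)$. Hence $|{\cal L}_i|\le2^{n(\bar gk+c_0+1)}$.

By \eqref{prod}, the key belongs to at least one of the lists with probability $1-o(1)$. On the other hand, secrecy at $\rho_i$ gives
\begin{align}
\Pr(K_A\in{\cal L}_i)\le\epsilon_n+2^{n(\bar gk+c_0+1)-\ell}.
\end{align}
Summing over $i$, we find that $R'\le\bar gk+c_0+1$. This proves \eqref{upper} with $c=c_0+1$, and completes the proof of Theorem \ref{Th2}.

\begin{rem}
The number of rounds and the amount of communication do not appear in the proof. The only property of the protocol that we used is \eqref{rect}.
\end{rem}

\section{Bounded backward communication}\label{s8}
We prove Theorem \ref{Th3}. Put $m:=2^{b+1}$. Alice holds $d$-dimensional systems $A_1,\ldots,A_m$, and each $A_j$ is maximally entangled with a system $F_j$. In the state $\rho_i$, Bob holds $F_i$ and Eve holds the other systems $F_j$. Measuring $A_i$ and $F_i$ gives $C^\to(\rho_i)\ge\log d$.

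Suppose that a sequence attains a positive rate at all these states. By truncation and padding, we may assume that the key has fixed length $\ell\to\infty$, that the error is at most $\epsilon_n\to0$, and that Bob sends exactly $b$ bits.

Consider the following experiment. Alice runs her part with $b$ uniformly random bits in place of Bob's messages. For every $j$, a separate copy of Bob acts on $F_j^n$ and receives Alice's messages. Let ${\cal G}_j$ be the event that all the bits produced by this copy agree with the random bits. On this event, denote its key by $K_j$. Then $\Pr({\cal G}_j)=2^{-b}$, and conditioning on ${\cal G}_j$ reproduces the real execution on $\rho_j$. In particular,
\begin{align}
\Pr({\cal G}_j,\ K_j\ne K_A)\le2^{-b}\epsilon_n.
\end{align}

The number $N$ of events ${\cal G}_j$ that occur has mean 2, so $\EE[N(N-1)]\ge2$. Hence some $i\ne j$ satisfy $\Pr({\cal G}_i\cap{\cal G}_j)\ge2/m^2$. In the real execution on $\rho_i$, Eve holds $F_j^n$ and can run the $j$-th copy of Bob from the transcript. She then guesses $K_A$ with probability at least
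\begin{align}
2^b\Big(\frac2{m^2}-2^{-b}\epsilon_n\Big)=\frac1m-\epsilon_n.
\end{align}
Secrecy bounds this probability by $\epsilon_n+2^{-\ell}$, which is a contradiction for large $n$.

\section{Conclusion}
We have separated the two obstacles to universal key distillation. An unknown marginal state of Alice and Bob causes no loss once Bob can return a short message. In particular, the distillable key against a purifying eavesdropper is universally attainable. An unknown eavesdropper can cause a loss that interaction does not repair. For $m$ eavesdroppers, the guarantee \eqref{harm} is the best possible in terms of the individual capacities, and classical sources already show this.

Two points are not addressed here. Like the distillable key itself, $C_\cS(\sigma)$ is given by a multi-letter expression, and we do not offer a method to compute it. Also, our alphabets grow quickly with $m$, and we do not know the largest loss for given dimensions.

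\appendices
\section{Proof of Lemma \ref{L1}}\label{A1}
Choose $\delta>0$ with $n_0R<h_1-h_2-3\delta$, and put $N:=\lfloor n/n_0\rfloor$. We may assume $h_2\ge0$, since otherwise no state satisfies \eqref{reg}. Alice and Bob apply $\Lambda$ to $N$ blocks. Write $U:=(T,Y)$ for Bob's information in one block.

Put $s:=\lceil N(h_2+2\delta)\rceil$ and $\ell:=\lfloor nR\rfloor$. Alice chooses a uniformly random function from $\cX^N$ to $\{0,1\}^{s+\ell}$. She announces the function and the first $s$ bits of its value at $X^N$. The last $\ell$ bits are her key. Since $s+\ell\le N(h_1-\delta)+O(1)$, Proposition \ref{PA} shows that the key is asymptotically secret, uniformly over \eqref{reg}.

For Bob's decoder, define the mixture
\begin{align}
\bar P(x^N|u^N):=\int\prod_{j=1}^NV(x_j|u_j)\,dV,
\end{align}
where the rows of the stochastic matrix $V$ are independent and uniform on the probability simplex. For a sequence of length $N'\le N$ with symbol counts $N_x$, the mixture for one row equals
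\begin{align}
\binom{N'+|\cX|-1}{|\cX|-1}^{-1}\frac{\prod_xN_x!}{N'!}.
\end{align}
Any independent and identical distribution gives this sequence probability at most $\prod_xN_x!/N'!$. Hence, for a constant $c$ depending only on the alphabets,
\begin{align}
\bar P(x^N|u^N)\ge(N+1)^{-c}\prod_jV(x_j|u_j)\quad\hbox{for every }V.\label{mix}
\end{align}

Bob searches the list $\{x^N\mid\bar P(x^N|U^N)\ge2^{-N(h_2+\delta)}\}$ for an element consistent with the $s$ announced bits, and computes his key from that element. The variance of $\log P(X|U)$ is bounded in terms of $|\cX|$ alone. By \eqref{reg}, \eqref{mix}, and Chebyshev's inequality, $X^N$ is in the list with probability tending to one uniformly. The list has at most $2^{N(h_2+\delta)}$ elements, so another element is consistent with probability at most $2^{-N\delta}$. This proves the lemma.

\section{Proof of Lemma \ref{L2}}\label{A2}
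Put $p:=r/(r-1)$, and take all norms with respect to $Q$. It suffices to show that
\begin{align}
\EE_P[\phi(x)\theta(y)]\le2^s\|\phi\|_p\|\theta\|_p\label{hyp}
\end{align}
for nonnegative $\phi$ and $\theta$, and then to substitute $\phi=\alpha^{1/p}$ and $\theta=\beta^{1/p}$.

First let $s=1$. The density of $P$ with respect to $Q$ is
\begin{align}
q\,1\{c=\langle a,b\rangle\}=1+\sum_{\chi\ne1}\chi(c-\langle a,b\rangle),
\end{align}
where $\chi$ runs over the additive characters of $\FF_q$. So $\EE_P[\phi\theta]=\EE_Q[\phi]\EE_Q[\theta]+\Gamma(\phi,\theta)$ for a bilinear form $\Gamma$ whose kernel is bounded by $q$ in absolute value. Thus
\begin{align}
|\Gamma(\phi,\theta)|\le q\|\phi\|_1\|\theta\|_1.
\end{align}
For $\chi\ne1$, the matrix $q^{-r/2}(\chi(-\langle a,b\rangle))_{a,b}$ is unitary, and the function $a\mapsto\EE_c[\phi(a,c)\chi(c)]$ has 2-norm at most $\|\phi\|_2$. Summing over $\chi$ gives
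\begin{align}
|\Gamma(\phi,\theta)|\le q^{1-r/2}\|\phi\|_2\|\theta\|_2.
\end{align}
Both estimates hold for complex functions. The Riesz--Thorin theorem, with weight $2/r$ on the second estimate, yields $|\Gamma(\phi,\theta)|\le\|\phi\|_p\|\theta\|_p$. Since $\EE_Q[\phi]\EE_Q[\theta]\le\|\phi\|_p\|\theta\|_p$, we obtain \eqref{hyp} for $s=1$.

For general $s$, apply this case to the last triple with the other triples fixed. Then apply the induction hypothesis to the $p$-norms of $\phi$ and $\theta$ in the last triple, regarded as functions of the other variables. This proves \eqref{hyp}.

\end{document}
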